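\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,times}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
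\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{One-Site Identities and the Approximate Diagonalization of Spin-Boson Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru, Metraud and de Siqueira Pedra showed that a truncated Brockett-Wegner flow turns a generalized spin-boson Hamiltonian into one that conserves the boson number, up to an error cubic in the coupling. We give a short, self-contained proof, with the same flow, the same unitary and the same remainder. Duhamel's formula is applied to one site at a time, where it raises no domain question, and the sites are then summed in matrix elements between vectors of a core. This replaces the resolvent flow, the Yosida regularization and the parabolic estimates of the original proof. The argument also removes one hypothesis, improves the error bound, and shows that the unitary preserves the domain of the Hamiltonian.
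\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Spin-boson Hamiltonians.} Consider countably many quantum systems, such as trapped ions, each coupled linearly to its own bosonic mode $a_k$. The Hamiltonian is
\begin{equation}\label{H0}
\rH_0\doteq\sum_{k\in\mathbb N}\left(h_{k,0}+\mu_{k,0}\,a_k^*a_k+X_{k,0}\,a_k+X_{k,0}^*\,a_k^*\right),
\end{equation}
where $h_{k,0}$, $\mu_{k,0}$ and $X_{k,0}$ are bounded operators of the $k$-th system. We call this system together with its mode the \emph{site} $k$. One looks for a unitary $\rU$ such that $\rU\rH_0\rU^*$ nearly commutes with the boson number $\rN$ when the coupling $\lambda\doteq(\sum_k\Vert X_{k,0}\Vert_{\op}^2)^{1/2}$ is small.\bigskip

\noindent\textbf{The double-commutator method.} The flow $\partial_t\rH_t=[\rH_t,[\rH_t,\rN]]$ goes back to Brockett \cite{Brockett} and Wegner \cite{Wegner}. Bach and Bru studied it for operators \cite{BB1} and used it to diagonalize quadratic bosonic Hamiltonians \cite{BB2}. For spin-boson models, flows of this type generate terms that are absent from (\ref{H0}). Kehrein, Mielke and Neu \cite{KMN} obtained closed equations by neglecting such terms.

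Bru, Metraud and de Siqueira Pedra \cite{BMP} recently gave a rigorous bound on the error made by a truncation of the flow. Their main result \cite[Theorem 3.3]{BMP} states that the truncated flow converges to a number-conserving Hamiltonian $\rH_\infty$, and that $\rH_\infty-\rU\rH_0\rU^*$ is an explicit integral of size $\mathcal O(\lambda^3)$ relative to $\rN^{3/2}$. We know of no proof other than theirs.

Much of the difficulty comes from the fact that $h_{k,0}$ and $\mu_{k,0}$ need not be bounded uniformly in $k$, so that no power of $\rN$ controls $\rH_t$. In \cite{BMP} the whole Hamiltonian is differentiated in time. This calls for parabolic estimates that are uniform in $k$, an evolution equation for the resolvent, a forward and a backward Yosida regularization, and a separate graph-norm argument at infinite time.\bigskip

\noindent\textbf{Main results.} We reprove this theorem and its companion on the transformed annihilation operators \cite[Theorem 3.4]{BMP}; see Theorems \ref{main} and \ref{displacement}. The point of our proof is that $\rH_t$ need never be differentiated. Its $k$-th summand $\rH_{k,t}$ is a polynomial in $a_k,a_k^*$ with bounded coefficients, and it commutes with all other sites. Duhamel's formula for $\rH_{k,t}$ on $[0,\infty]$ is therefore elementary. It computes
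\[
\langle \rU\chi,\rH_{k,\infty}\varphi\rangle-\langle \rH_{k,0}\chi,\rU^*\varphi\rangle .
\]
Here the Hamiltonians act only on $\chi$ and $\varphi$, which we take in a common core. So we can sum over $k$ without knowing what $\rU$ does to the domain of $\rH_0$. Self-adjointness then supplies that information.

The flow equations, the formula for the remainder and the reason why it is cubic are all taken from \cite{BMP}. So is the idea of controlling the coefficients through the Hilbert-Schmidt norm of $X$ and lower bounds on $\mu\pm2h$, to which we add a Lyapunov function. Our construction of the propagator, by a cutoff and a commutator estimate, is a standard one. See Maspero and Robert \cite{MR} for a general theory that includes polynomial bounds, and \cite{FU} for an approach by Dyson series. Integration by parts along a unitary evolution is also a familiar tool; a recent version for sesquilinear forms, applied to the rotating-wave approximation, is in \cite{BLP}. No result of these papers is used below. We rely only on four textbook facts:

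\begin{itemize}
\item A vector field on a Banach space that is Lipschitz on bounded sets has a unique maximal forward solution for each initial value. This solution is global if it is bounded \cite[Section 4.3]{CH}.
\item A norm-continuous family of bounded self-adjoint operators generates a unitary propagator, given by its Dyson series \cite[Section X.12]{RS}.
\item A symmetric operator with a dense set of analytic vectors is essentially self-adjoint (Nelson, \cite[Theorem X.39]{RS}).
\item A symmetric perturbation with relative bound less than $1$ preserves self-adjointness, the domain and the cores (Kato-Rellich, \cite[Theorem X.12]{RS}).
\end{itemize}

\noindent\textbf{Structure of the paper.} Section \ref{SecModel} defines the model and Section \ref{SecMain} states the results. Section \ref{SecODE} solves the equations for the coefficients, and Section \ref{SecFock} constructs the Hamiltonians. Section \ref{SecFlow} constructs the unitary and proves the two theorems.\bigskip

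\noindent\textbf{General notation.} Scalar products are linear in the second argument, and $\cD(A)$ is the domain of $A$. We write $\{A,B\}\doteq AB+BA$, and $\hc$ denotes the formal adjoint of the preceding terms. Identity operators and most tensor signs are omitted. The operator and Hilbert-Schmidt norms are $\Vert\cdot\Vert_{\op}$ and $\Vert\cdot\Vert_2$. For a sequence $Y=(Y_k)$ of bounded operators, $\Vert Y\Vert_{\op,p}\doteq(\sum_k\Vert Y_k\Vert_{\op}^p)^{1/p}$. Algebraic operations on sequences are performed entry by entry.

\section{The Model and Its Hypotheses}\label{SecModel}

For $k\in\mathbb N$, let $\fh_k$ be a separable Hilbert space with a unit vector $\varsigma_k$. Let $\mathfrak H$ be the completed span of the product vectors $\otimes_k\varphi_k$ such that $\varphi_k=\varsigma_k$ for all but finitely many $k$. Let $\mathcal F_+$ be the bosonic Fock space over a Hilbert space with a fixed orthonormal basis indexed by $\mathbb N$, and let $a_k$ be the corresponding annihilation operators. We set
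\[
\fF\doteq\mathfrak H\otimes\mathcal F_+,\qquad n_k\doteq a_k^*a_k,\qquad \rN\doteq\sum_{k\in\mathbb N}n_k,\qquad b_k\doteq\tfrac12\{a_k,n_k\}=\left(n_k+\tfrac12\right)a_k .
\]
The dense subspace $\cD_\infty\subseteq\fF$ is the linear span of the vectors $(\otimes_k\varphi_k)\otimes a_{k_1}^*\cdots a_{k_m}^*\Omega$, where $\otimes_k\varphi_k$ is as above, $m\geq0$, and $\Omega$ is the vacuum.

Let $J\doteq\{k:X_{k,0}\neq0\}$ be the set of coupled sites. We assume $J\neq\emptyset$, since otherwise the flow is constant.

\begin{condition}\label{BW}\mbox{}
\begin{itemize}
\item[\emph{BW0}] For each $k$, $\mathscr A_k$ is a $\sigma$-weakly closed two-sided ideal in a von Neumann algebra $\mathscr B_k\subseteq\mathcal B(\fh_k)$.
\item[\emph{BW1}] $h_{k,0}=u_k+v_k\in\mathscr B_k$ with $u_k,v_k\in\mathcal B(\fh_k)$ self-adjoint, and $u_k\varsigma_k=0$ for all large $k$. Moreover, $\sum_k(\Vert u_k^-\Vert_{\op}+\Vert v_k\Vert_{\op})<\infty$, where $u_k^-$ is the negative part of $u_k$.
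\item[\emph{BW2}] $\mu_{k,0}\in\mathscr B_k$ is self-adjoint and commutes with $\mathscr A_k$. There are $\alpha_{k,\pm}\in\mathbb R$ such that $\mu_{k,0}\pm2h_{k,0}\geq\alpha_{k,\pm}$ and $\alpha_k\doteq(\alpha_{k,+}+\alpha_{k,-})/2\geq0$.
\item[\emph{BW3}] $X_{k,0}\in\mathscr A_k$ and $\lambda\doteq\Vert X_0\Vert_{\op,2}<\infty$.
\item[\emph{BW4}] $\sqrt3\,\Vert X_{k,0}\Vert_2<\alpha_k$ for $k\in J$, and $\alpha\doteq\inf_{k\in J}\alpha_k>0$.
\end{itemize}
\end{condition}

This is \cite[Condition 2.1]{BMP} without the requirement $\inf_{k\in J}\alpha_{k,\pm}>-\infty$, which we do not need. It is assumed throughout the paper.

\section{Approximate Diagonalization}\label{SecMain}

\subsection{The Truncated Flow}

We use the objects introduced in \cite[Section 3]{BMP}. At each site, $(h_{k,t},\mu_{k,t},X_{k,t})$ solves
\begin{equation}\label{flow}
\left\{
\begin{array}{l}
\partial_th_t=-2X_tX_t^*,\\[2pt]
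\partial_t\mu_t=2[X_t^*,X_t],\\[2pt]
\partial_tX_t=[h_t,X_t]-\tfrac12\{\mu_t,X_t\},
\end{array}\right.
\end{equation}
with the coefficients of (\ref{H0}) as initial values. By Proposition \ref{ode}, the solution is global and tends to a limit $(h_{k,\infty},\mu_{k,\infty},0)$. On $\cD_\infty$ we define
\begin{align}
\rH_t&\doteq\sum_{k\in\mathbb N}\rH_{k,t},&\rH_{k,t}&\doteq h_{k,t}+\mu_{k,t}n_k+X_{k,t}a_k+X_{k,t}^*a_k^*,\label{defH}\\
\rG_t&\doteq-i\sum_{k\in J}S_{k,t},&S_{k,t}&\doteq X_{k,t}a_k-X_{k,t}^*a_k^*,\label{defG}\\
\rW_t&\doteq\sum_{k\in J}\rW_{k,t},&\rW_{k,t}&\doteq[X_{k,t},\mu_{k,t}]\,b_k+\hc,\label{defW}
\end{align}
and we keep the same symbols for the closures. Formally, $\rG_t=i[\rN,\rH_t]$, and $\rW_t=\partial_t\rH_t-[\rH_t,[\rH_t,\rN]]$ is the truncation error. The limit $\rH_\infty$ conserves the boson number.

Finally, $(\rU_{t,s})_{s,t\in[0,\infty]}$ is the unitary propagator of $\partial_t\rU_{t,s}=-i\rG_t\rU_{t,s}$, extended to infinite times by strong limits. It is constructed in Proposition \ref{propagator}.

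\subsection{Main Results}

\begin{theorem}[Small-coupling limit]\label{main}\mbox{}\newline
Assume Condition \ref{BW}.
\begin{itemize}
\item[(i)] The operators $\rH_t$, $t\in[0,\infty]$, are self-adjoint and have the same domain. The operators $\rU_{\infty,s}$ are unitary, and the $\rW_s$ are closed and symmetric with core $\cD(\rN^{3/2})$.
\item[(ii)] The integral
\[
\rR\doteq\int_0^\infty\rU_{\infty,t}\rW_t\rU_{t,\infty}\dd t
\]
converges absolutely on each vector of $\cD(\rN^{3/2})$. It defines a symmetric operator whose closure, also denoted by $\rR$, is defined on $\cD(\rH_0)$. The unitary $\rU_{\infty,0}$ maps $\cD(\rH_0)$ onto itself, and
\begin{equation}\label{identity}
\rH_\infty\varphi=\rU_{\infty,0}\rH_0\rU_{0,\infty}\varphi+\rR\varphi,\qquad\varphi\in\cD(\rH_0)=\cD(\rH_\infty).
\end{equation}
\item[(iii)] With $D=72$,
\[
\left\Vert(\rH_\infty-\rU_{\infty,0}\rH_0\rU_{0,\infty})(\rN+1)^{-3/2}\right\Vert_{\op}
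\leq\frac{36\Vert X_0\Vert_{\op,6}^3}{\alpha^2}\left(1+\frac{24\lambda}{\alpha}\right)^3
\leq D\alpha^{-2}\lambda^3\e^{D\lambda/\alpha}.
\]
\end{itemize}
\end{theorem}

The norm in (iii) is that of a densely defined bounded operator. The last bound is the one in \cite[Theorem 3.3]{BMP}. The middle bound can be small even when $\lambda$ is not: for $L$ coupled sites with $\Vert X_{k,0}\Vert_{\op}\leq c/\sqrt L$ and fixed $c,\alpha$, it is $\mathcal O(1/L)$. In \cite{BMP}, the identity (\ref{identity}) is extended from $\cD_\infty$ by closing its right-hand side as a whole. Here each of its terms is defined on all of $\cD(\rH_0)$.

\begin{theorem}[Approximate displacement of the modes]\label{displacement}\mbox{}\newline
Assume Condition \ref{BW}. For $k\in\mathbb N$ and $s\in[0,\infty)$,
\[
\rU_{\infty,s}\,a_k\,\rU_{s,\infty}=a_k-\int_s^\infty X_{k,t}^*\dd t+\mathcal R_{k,s}\qquad\text{on }\cD(\rN^{1/2}),
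\]
where, with $D=12$,
\[
\left\Vert\mathcal R_{k,s}(\rN+1)^{-1/2}\right\Vert_{\op}
\leq\frac{18\Vert X_{k,0}\Vert_{\op}^2}{\alpha^2}\left(1+\frac{6\lambda}{\alpha}\right)
\leq\left(\e^{D\lambda/\alpha}-1\right)D\alpha^{-1}\Vert X_{k,0}\Vert_{\op}.
\]
\end{theorem}

Both theorems are proved in Section \ref{SecProofs}.

\section{The Differential Equations for the Coefficients}\label{SecODE}

For $k\notin J$ the solution of (\ref{flow}) is constant, and $\mu_{k,t}\geq\alpha_k\geq0$ by BW2. For all $k$ we write
\[
x_k\doteq\Vert X_{k,0}\Vert_{\op},\qquad\nu_{k,t}\doteq\mu_{k,t}-\mu_{k,0}.
\]

\begin{proposition}[Global existence and decay]\label{ode}\mbox{}\newline
For $k\in J$, the system (\ref{flow}) has a unique solution in $\mathcal B(\fh_k)^3$ on $[0,\infty)$, and it converges in norm as $t\to\infty$. For all $t\in[0,\infty]$, the operators $h_{k,t},\mu_{k,t}$ are self-adjoint, $X_{k,t}\in\mathscr A_k$, and
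\begin{equation}\label{decay}
\mu_{k,t}\geq\frac\alpha3,\qquad\Vert X_{k,t}\Vert_{\op}\leq\e^{-\alpha t/3}x_k,\qquad
\max\left\{\Vert h_{k,t}-h_{k,0}\Vert_{\op},\Vert\nu_{k,t}\Vert_{\op}\right\}\leq\frac{3x_k^2}{\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $k$ from the operators. Consider the real Banach space of triples $(h,\mu,X)$ with $h,\mu\in\mathscr B_k$ self-adjoint and $X\in\mathscr A_k$ Hilbert-Schmidt, normed by $\Vert h\Vert_{\op}+\Vert\mu\Vert_{\op}+\Vert X\Vert_2$. As $\mathscr A_k$ is an ideal, (\ref{flow}) is given by a continuous quadratic vector field on this space. Take its maximal solution. The solution is unique in $\mathcal B(\fh_k)^3$ as well, since the vector field is locally Lipschitz there too.\medskip

\noindent\underline{Step 1:} Put $P_t\doteq\mu_t/2-h_t$ and $Q_t\doteq\mu_t/2+h_t$. Then
\[
\partial_tX_t=-P_tX_t-X_tQ_t,\qquad\partial_tP_t=X_t^*X_t+X_tX_t^*,\qquad\partial_tQ_t=X_t^*X_t-3X_tX_t^* .
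\]
With $M_t\doteq\int_0^tX_\tau X_\tau^*\dd\tau$ and $\rho_t\doteq\Vert M_t\Vert_2$, BW2 gives
\begin{equation}\label{PQ}
P_t\geq\alpha_{k,-}/2+M_t,\qquad Q_t\geq\alpha_{k,+}/2-3\rho_t .
\end{equation}
Hence $y_t\doteq\Vert X_t\Vert_2^2$ satisfies
\begin{equation}\label{ydot}
\partial_ty_t=-2\tr(X_t^*P_tX_t)-2\tr(X_tQ_tX_t^*)\leq-2(\alpha_k-3\rho_t)y_t-2\tr(M_tX_tX_t^*).
\end{equation}
Note that $2\tr(M_tX_tX_t^*)=\partial_t(\rho_t^2)\geq0$. Also, $\rho$ is locally Lipschitz, with $\partial_t\rho_t\leq\Vert X_tX_t^*\Vert_2\leq y_t$ almost everywhere. As long as $\rho_t\leq\alpha_k/3$, we may therefore replace $y_t$ by $\partial_t\rho_t$ on the right of (\ref{ydot}) and integrate. By BW4 this yields
\[
y_t+2\rho_t(\alpha_k-\rho_t)\leq y_0<\alpha_k^2/3 .
\]
At $\rho_t=2\alpha_k/9$ the left-hand side would be at least $28\alpha_k^2/81>\alpha_k^2/3$. Since $\rho_0=0$, it follows that $\rho_t<2\alpha_k/9$ on the whole interval of existence.\medskip

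\noindent\underline{Step 2:} By (\ref{PQ}), $P_t$ and $Q_t$ are now bounded below by two constants with sum $\alpha_k/3\geq\alpha/3$. Thus $\mu_t=P_t+Q_t\geq\alpha/3$ and, as $\varepsilon\downarrow0$,
\[
\Vert X_{t+\varepsilon}\Vert_{\op}=\Vert\e^{-\varepsilon P_t}X_t\e^{-\varepsilon Q_t}\Vert_{\op}+o(\varepsilon)\leq\e^{-\varepsilon\alpha/3}\Vert X_t\Vert_{\op}+o(\varepsilon).
\]
So the continuous function $\e^{\alpha t/3}\Vert X_t\Vert_{\op}$ is non-increasing. The derivatives of $h_t$ and $\mu_t$ have norm at most $2\Vert X_t\Vert_{\op}^2\leq2\e^{-2\alpha t/3}x_k^2$, which gives the last bound in (\ref{decay}). As $y_t\leq y_0$, the solution is bounded and hence global. It converges because $X_t\to0$ and the other two derivatives are integrable.
\end{proof}

Since $\mu_{k,0}$ commutes with $X_{k,t}\in\mathscr A_k$, we obtain the cubic estimate
\begin{equation}\label{cubic}
[X_{k,t},\mu_{k,t}]=[X_{k,t},\nu_{k,t}],\qquad\Vert[X_{k,t},\mu_{k,t}]\Vert_{\op}\leq6\alpha^{-1}\e^{-\alpha t/3}x_k^3 .
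\end{equation}

\begin{remark}[The constant in BW4]\mbox{}\newline
The bootstrap in \cite[Section 4.3]{BMP} needs $3\Vert X_{k,0}\Vert_2^2<\varepsilon(\alpha_k-\varepsilon)$ for some $\varepsilon$, that is, $2\sqrt3\Vert X_{k,0}\Vert_2<\alpha_k$. This is hypothesis (H3) of \cite[Theorem 3.1]{BMP}, which is stronger than BW4 by a factor of $2$. Keeping the term $M_t$ in (\ref{PQ}) lets us cover BW4 as stated. Our decay rate is $\alpha/3$ instead of $\alpha/2$, which affects the two main theorems only through the value of $D$.
\end{remark}

\section{Number Estimates and Self-Adjointness}\label{SecFock}

The uncoupled modes need not have a gap, so we count only the bosons in coupled modes. Let $\rN_J\doteq\sum_{k\in J}n_k$ and $\fF_m\doteq\ker(\rN_J-m)$. For integers $q\geq0$, put
\[
\Vert\psi\Vert_{(q)}\doteq\Vert(\rN_J+1)^{q/2}\psi\Vert\leq\Vert(\rN+1)^{q/2}\psi\Vert .
\]
The space $\cC\doteq\bigcap_q\cD(\rN_J^{q/2})$ is complete for this family of norms. Limits and derivatives in $\cC$ refer to all of them. Since $\cD_\infty$ is dense in $\fF$ and spanned by eigenvectors of $\rN_J$, it is dense in each $\cD(\rN_J^{q/2})$.

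For a sequence of operators $Y_k\in\mathcal B(\fh_k)$ and $j\in\{1,2,3\}$, define
\[
\Phi_j(Y)\doteq\sum_{k\in J}\left(Y_kc_{k,j}+\hc\right),\qquad(c_{k,1},c_{k,2},c_{k,3})\doteq(a_k,n_k,b_k).
\]
Thus $\rG_t=\Phi_1(-iX_t)$ and $\rW_t=\Phi_3([X_t,\mu_t])$.

\begin{lemma}[Number estimates]\label{number}\mbox{}\newline
Let $\Vert Y\Vert_{\op,2}<\infty$. For $\psi\in\cC$ the series $\Phi_j(Y)\psi$ converges in $\cC$. It defines a symmetric operator, and
\begin{align}
\Vert\Phi_j(Y)\psi\Vert_{(q)}&\leq2^{1+q/2}\Vert Y\Vert_{\op,2}\Vert\psi\Vert_{(q+j)},&&q\geq0,\label{Nbound}\\
\left|\operatorname{Im}\langle(\rN_J+1)^q\psi,\Phi_1(Y)\psi\rangle\right|&\leq2^q\Vert Y\Vert_{\op,2}\Vert\psi\Vert_{(q)}\Vert\psi\Vert_{(q-1)},&&q\geq1.\label{Ncomm}
\end{align}
\end{lemma}

\begin{proof}
For $\psi\in\fF_m$ we have $\Vert c_{k,j}\psi\Vert\leq m^{(j-1)/2}\Vert a_k\psi\Vert$ for $k\in J$, and $\sum_{k\in J}\Vert a_k\psi\Vert^2=m\Vert\psi\Vert^2$. By the Cauchy-Schwarz inequality, $T_j\doteq\sum_{k\in J}Y_kc_{k,j}$ converges in operator norm on $\fF_m$, and its norm there is at most $m^{j/2}\Vert Y\Vert_{\op,2}$. It maps $\fF_m$ to $\fF_{m-1}$ if $j=1,3$, and to $\fF_m$ if $j=2$. Its adjoint between these spaces has the same norm. Summing over the orthogonal spaces $\fF_m$ and using $m+2\leq2(m+1)$ gives (\ref{Nbound}). Applied to the tails of $Y$, this also gives the convergence in $\cC$.

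If $\psi^{(m)}$ denotes the component of $\psi$ in $\fF_m$, the imaginary part in (\ref{Ncomm}) equals
\[
\sum_{m\geq1}\left((m+1)^q-m^q\right)\operatorname{Im}\langle T_1\psi^{(m)},\psi^{(m-1)}\rangle .
\]
Now use $((m+1)^q-m^q)\sqrt m\leq2^qm^{q-1/2}\leq2^q(m+1)^{q/2}m^{(q-1)/2}$ and the Cauchy-Schwarz inequality.
\end{proof}

By (\ref{Nbound}), the closure of $\Phi_j(Y)$ is defined on $\cD(\rN_J^{j/2})$, and every subspace between $\cD_\infty$ and $\cD(\rN_J^{j/2})$ is a core for it. In particular, by (\ref{cubic}), $\rW_t$ is closed and symmetric with core $\cD(\rN^{3/2})$.

\begin{proposition}[Self-adjointness on a common domain]\label{selfadjoint}\mbox{}\newline
For $t\in[0,\infty]$, the series (\ref{defH}) converges on each vector of $\cD_\infty$ and is essentially self-adjoint on this space. The graph norms of the $\rH_t$ are equivalent to one another, and each dominates a positive multiple of $\Vert\cdot\Vert_{(2)}$. Hence $\cD(\rH_t)=\cD(\rH_0)\subseteq\cD(\rN_J)$.
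\end{proposition}

\begin{proof}
On $\cD_\infty$ we have $\rH_t=\rK_t+\Phi_1(X_t)$, where
\[
\rK_t\doteq\sum_{k\in\mathbb N}(u_k+\mu_{k,t}n_k)+\sum_{k\in\mathbb N}(h_{k,t}-u_k).
\]
The second sum converges in norm by BW1 and (\ref{decay}). For $L\in\mathbb N$, consider the vectors of $\cD_\infty$ with at most $L$ bosons whose sites $k>L$ are in the state $\varsigma_k$ with an empty mode. These subspaces exhaust $\cD_\infty$. For large $L$, the first sum is finite on such a subspace, leaves it invariant, and is bounded on it. By Nelson's theorem the first sum is essentially self-adjoint on $\cD_\infty$, and hence so is $\rK_t$.

By BW1 and (\ref{decay}), there is a constant $c$ such that $\rK_t+c\geq(\alpha/3)\rN_J$ on $\cD_\infty$. If $\varphi\in\cD_\infty\cap\fF_m$, then $(\rK_t+c)\varphi$ belongs to $\fF_m$ and has norm at least $(\alpha/3)m\Vert\varphi\Vert$. By orthogonality,
\[
\Vert\rN_J\varphi\Vert\leq3\alpha^{-1}\Vert(\rK_t+c)\varphi\Vert,\qquad\varphi\in\cD_\infty .
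\]
The difference $\rK_t-\rK_0$ is $\frac12\Phi_2(\nu_t)$ plus a bounded operator, so it is $\rN_J$-bounded by (\ref{Nbound}). The graph norms of $\rK_t$ and $\rK_0$ are therefore equivalent. Finally, $\Phi_1(X_t)$ is $\rN_J^{1/2}$-bounded, so its $\rK_t$-bound is zero. The Kato-Rellich theorem completes the proof.
\end{proof}

\section{The Unitary Flow}\label{SecFlow}

\subsection{Construction of the Propagator}

Call a family $Y_{k,t}\in\mathcal B(\fh_k)$ \emph{dominated} if it is norm continuous in $t$ and $\Vert Y_{k,t}\Vert_{\op}\leq C\e^{-\alpha t/3}x_k$, with $C$ independent of $k$ and $t$. Since $\sum_kx_k^2=\lambda^2<\infty$, the map $t\mapsto Y_t$ is then continuous and integrable for $\Vert\cdot\Vert_{\op,2}$. By (\ref{decay}) and (\ref{cubic}), the families $X$, $[X,\mu]$, $[X^*,X]$ and $\{X,\nu\}$ are dominated. We set
\[
\theta\doteq\int_0^\infty\Vert X_t\Vert_{\op,2}\dd t\leq\frac{3\lambda}\alpha,\qquad C_q\doteq(1+2^q\theta)^q .
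\]

\begin{proposition}[The propagator up to infinite time]\label{propagator}\mbox{}\newline
There are unitaries $\rU_{t,s}$, $s,t\in[0,\infty]$, with $\rU_{s,s}=1$ and $\rU_{t,r}\rU_{r,s}=\rU_{t,s}$, such that
\begin{equation}\label{moments}
\Vert\rU_{t,s}\psi\Vert_{(q)}\leq C_q\Vert\psi\Vert_{(q)},\qquad\psi\in\cD(\rN_J^{q/2}),\quad q\geq0 .
\end{equation}
For such $\psi$, the map $(t,s)\mapsto\rU_{t,s}\psi$ is $\Vert\cdot\Vert_{(q)}$-continuous on $[0,\infty]^2$. For $\psi\in\cC$ and $t<\infty$, we have $\partial_t\rU_{t,s}\psi=-i\rG_t\rU_{t,s}\psi$ in $\cC$.
\end{proposition}

\begin{proof}
For $L\geq0$, let $\Pi_L$ be the projection onto $\fF_0\oplus\cdots\oplus\fF_L$. The bounded self-adjoint operators $\rG_t^L\doteq\Pi_L\rG_t\Pi_L$ are continuous and integrable in norm. Their Dyson series define a unitary propagator $\rU^L_{t,s}$ that is norm continuous on $[0,\infty]^2$ and acts as the identity on $\ker\Pi_L$.

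Let $\psi\in\cC\setminus\{0\}$ and $\psi_t\doteq\rU^L_{t,s}\psi$. Inequality (\ref{Ncomm}), applied to $\Pi_L\psi_t$, gives
\[
\left|\partial_t\Vert\psi_t\Vert_{(q)}\right|\leq2^q\Vert X_t\Vert_{\op,2}\Vert\psi_t\Vert_{(q-1)} .
\]
Since $C_0=1$ and $1+2^q\theta C_{q-1}\leq C_q$, induction on $q$ proves (\ref{moments}) for $\rU^L_{t,s}$.

The operator $\rG_t-\rG_t^L$ vanishes on the range of $\Pi_{L-1}$. So, by (\ref{Nbound}),
\begin{equation}\label{cutoff}
\Vert(\rG_t-\rG_t^L)\psi\Vert_{(q)}\leq2^{2+q/2}L^{-1/2}\Vert X_t\Vert_{\op,2}\Vert\psi\Vert_{(q+2)},\qquad L\geq1 .
\end{equation}
For $L'\geq L$, it follows that
\[
(\rU^{L'}_{t,s}-\rU^L_{t,s})\psi=-i\int_s^t\rU^{L'}_{t,\tau}(\rG^{L'}_\tau-\rG^L_\tau)\rU^L_{\tau,s}\psi\dd\tau
\]
is $\mathcal O(L^{-1/2})$ in each norm of $\cC$, uniformly in $s,t\in[0,\infty]$. Let $\rU_{t,s}\psi$ be the limit. The bound (\ref{moments}), the continuity, the isometry property and the composition law pass to the limit, and they extend from $\cC$ by density. In particular $\rU_{t,s}\rU_{s,t}=1$, so $\rU_{t,s}$ is unitary. By (\ref{Nbound}) and (\ref{cutoff}), the integral equation for $\rU^L_{t,s}$ becomes $\rU_{t,s}\psi=\psi-i\int_s^t\rG_\tau\rU_{\tau,s}\psi\dd\tau$, with an integrand that is continuous in $\cC$.
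\end{proof}

As $\rG_t$ is symmetric, the distance between two solutions of $\partial_t\psi_t=-i\rG_t\psi_t$ is constant. The propagator is therefore unique, and it is the one used in \cite{BMP}.

For a family of operators $B=(B_t)$, we write
\[
\cI_s[B]\varphi\doteq\int_s^\infty\rU_{\infty,t}B_t\rU_{t,\infty}\varphi\dd t .
\]
If $B_t=\Phi_j(Y_t)$ with $Y$ dominated and $\varphi\in\cD(\rN_J^{j/2})$, then the integrand is continuous. By (\ref{Nbound}) and (\ref{moments}), the integral converges absolutely and
\begin{equation}\label{Ibound}
\Vert\cI_s[\Phi_j(Y)]\varphi\Vert\leq2C_j\Vert\varphi\Vert_{(j)}\int_s^\infty\Vert Y_t\Vert_{\op,2}\dd t .
\end{equation}
Applied to the tails of $Y$, this bound shows that $\cI_s$ commutes with the sum over $k$ in $\Phi_j(Y)$.

\subsection{Duhamel's Formula at One Site}

Fix $k\in J$. Let $B_t$ be a linear combination of finitely many fixed monomials in $a_k,a_k^*$, with coefficients in $\mathcal B(\fh_k)$ that are $C^1$ in $t$ and converge in norm as $t\to\infty$. Then
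\[
\nabla B_t\doteq\partial_tB_t+[S_{k,t},B_t]
\]
is again a polynomial in $a_k,a_k^*$.

\begin{lemma}[One-site identity]\label{onesite}\mbox{}\newline
If the coefficients of $\nabla B_t$ are integrable in norm over $[s,\infty)$, then
\[
B_\infty-\rU_{\infty,s}B_s\rU_{s,\infty}=\cI_s[\nabla B]\qquad\text{on }\cC .
\]
\end{lemma}

\begin{proof}
The operator $B_t$ is continuous on $\cC$ and commutes with $S_{l,t}$ for $l\neq k$. Hence $i[\rG_t,B_t]=[S_{k,t},B_t]$ on $\cC$. For $\psi,\varphi\in\cC$, the product rule gives
\[
\partial_t\langle\rU_{t,\infty}\psi,B_t\rU_{t,\infty}\varphi\rangle=\langle\rU_{t,\infty}\psi,(\nabla B_t)\rU_{t,\infty}\varphi\rangle .
\]
Integrate over $[s,\infty)$ and use the density of $\cC$.
\end{proof}

We compute $\nabla$ for two families, omitting the indices $k,t$. We have $aa^*=n+1$, $an=b+a/2$ and $na=b-a/2$. For self-adjoint $A\in\mathcal B(\fh_k)$, these relations give
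\begin{align*}
[S,A]&=[X,A]\,a+\hc,\\
[S,An]&=[X,A]\,b+\tfrac12\{X,A\}\,a+\hc,\\
[S,Xa+X^*a^*]&=2XX^*-2[X^*,X]\,n .
\end{align*}
Consequently,
\begin{align*}
\nabla\rH_k={}&\left(\partial_th+2XX^*\right)+\left(\partial_t\mu-2[X^*,X]\right)n\\
&+\Big(\left(\partial_tX+[X,h]+\tfrac12\{X,\mu\}\right)a+[X,\mu]\,b+\hc\Big).
\end{align*}
The coefficients of $1$, $n$ and $a$ vanish by (\ref{flow}). Using (\ref{cubic}) for the second family, we arrive at
\begin{align}
\nabla\rH_k&=\rW_k,\label{nablaH}\\
\nabla(\nu n)&=\rW_k+2[X^*,X]\,n+\tfrac12\left(\{X,\nu\}\,a+\hc\right).\label{nablanu}
\end{align}
All coefficients on the right decay exponentially, so Lemma \ref{onesite} applies to both families.

\subsection{Summation over the Sites}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) is contained in Section \ref{SecFock} and Proposition \ref{propagator}. Write $\rU\doteq\rU_{\infty,0}$.\medskip

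\noindent\underline{Step 1:} We bound the remainder. The operator $\rR=\cI_0[\Phi_3([X,\mu])]$ is defined and symmetric on $\cD(\rN_J^{3/2})\supseteq\cD(\rN^{3/2})$. By (\ref{cubic}) and (\ref{Ibound}),
\begin{equation}\label{Rbound}
\Vert\rR\varphi\Vert\leq36\,\alpha^{-2}\Vert X_0\Vert_{\op,6}^3\left(1+24\lambda/\alpha\right)^3\Vert\varphi\Vert_{(3)} .
\end{equation}
In particular, both domains give the same closure. Next, apply Lemma \ref{onesite} to (\ref{nablanu}) and sum over $k\in J$. On $\cC$ this yields
\[
\rR=\tfrac12\Phi_2(\nu_\infty)-\cI_0\left[\Phi_2([X^*,X])\right]-\tfrac12\cI_0\left[\Phi_1(\{X,\nu\})\right].
\]
By (\ref{Nbound}) and (\ref{Ibound}), $\rR$ is thus continuous for $\Vert\cdot\Vert_{(2)}$ as well. Its closure is therefore defined on $\cD(\rN_J)\supseteq\cD(\rH_0)$.\medskip

\noindent\underline{Step 2:} Let $\chi,\varphi\in\cD_\infty$. For $k\in J$, apply Lemma \ref{onesite} to (\ref{nablaH}) and take the scalar product with $\rU\chi$:
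\[
\langle\rU\chi,\rH_{k,\infty}\varphi\rangle-\langle\rH_{k,0}\chi,\rU^*\varphi\rangle=\langle\rU\chi,\cI_0[\rW_k]\varphi\rangle .
\]
For $k\notin J$ the left-hand side is zero. Indeed, $\rH_{k,\infty}=\rH_{k,0}$ acts only on the tensor factor of the site $k$, while the $\rG_t^L$, and hence $\rU$, act only on the complementary factor. The series $\sum_k\rH_{k,\infty}\varphi$ and $\sum_k\rH_{k,0}\chi$ converge by Proposition \ref{selfadjoint}. Summing over $k\in\mathbb N$, we get
\begin{equation}\label{weak}
\langle\rU\chi,\rH_\infty\varphi\rangle-\langle\rH_0\chi,\rU^*\varphi\rangle=\langle\rU\chi,\rR\varphi\rangle .
\end{equation}
By Step 1 and Proposition \ref{selfadjoint}, each term is continuous in $\chi$ and $\varphi$ for the graph norm of $\rH_0$. So (\ref{weak}) holds for all $\chi,\varphi\in\cD(\rH_0)$.\medskip

\noindent\underline{Step 3:} Fix $\varphi\in\cD(\rH_0)$. Equation (\ref{weak}) says that $\rU^*\varphi\in\cD(\rH_0^*)=\cD(\rH_0)$ and $\rH_0\rU^*\varphi=\rU^*(\rH_\infty-\rR)\varphi$. This is (\ref{identity}).

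Now fix $\chi\in\cD(\rH_0)$. Then $\rU\chi\in\cD(\rN_J)$ by (\ref{moments}), so (\ref{weak}) reads $\langle\rU\chi,\rH_\infty\varphi\rangle=\langle\rU\rH_0\chi+\rR\rU\chi,\varphi\rangle$. Hence $\rU\chi\in\cD(\rH_\infty^*)=\cD(\rH_0)$, which completes (ii).

Assertion (iii) follows from (\ref{identity}) and (\ref{Rbound}), together with $\Vert X_0\Vert_{\op,6}\leq\lambda$ and $1+z\leq\e^z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{displacement}]
If $k\notin J$, then $a_k$ commutes with the propagator and $\mathcal R_{k,s}=0$. For $k\in J$, let $g_t\doteq-\int_s^tX_{k,\tau}^*\dd\tau$. Since $[S_{k,t},a_k]=X_{k,t}^*$, we have
\[
\nabla(a_k+g_t)=[X_{k,t},g_t]\,a_k-[X_{k,t}^*,g_t]\,a_k^* .
\]
Lemma \ref{onesite} gives the stated identity on $\cC$, with $\mathcal R_{k,s}=-\cI_s[\nabla(a_k+g)]$. By (\ref{moments}) and (\ref{decay}),
\[
\Vert\mathcal R_{k,s}\varphi\Vert\leq4C_1\Vert\varphi\Vert_{(1)}\int_s^\infty\Vert X_{k,t}\Vert_{\op}\int_s^t\Vert X_{k,\tau}\Vert_{\op}\dd\tau\dd t
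\leq2\left(1+\frac{6\lambda}\alpha\right)\left(\frac{3x_k}\alpha\right)^2\Vert\varphi\Vert_{(1)} .
\]
All terms of the identity are continuous for $\Vert\cdot\Vert_{(1)}$, so it extends to $\cD(\rN_J^{1/2})\supseteq\cD(\rN^{1/2})$. The second bound of the theorem follows from $x_k\leq\lambda$ and $12z(1+6z)\leq\e^{12z}-1$ for $z=\lambda/\alpha$.
\end{proof}

\end{document}
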